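# The Stability Region of the Longest-Queue-First Schedule in Wireless Networks: Larger Guarantees and Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Longest-Queue-First (LQF) is a simple greedy algorithm for link scheduling. For a general interference graph, its stability region is known only through inner bounds, the largest being the regions $\Delta_C$ and $\Delta_R$ of Li, Boyaci and Xia. We enlarge these to regions $\Phi_C$ and $\Phi_R$, in which membership is tested by a linear program. The gain in throughput can be an arbitrarily large factor, and the large-deviation and finite-variance assumptions previously needed for $\Delta_R$ are removed. We next describe a region $\Delta_*\supseteq\Phi_C$, which is the exact stability region when queue lengths are compared up to a bounded error. Finally, we show that the largest region guaranteed by LQF has no finite description in general. There is a single interference graph for which membership in that region is undecidable, and for which the region is not semialgebraic.

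**Keywords:** Wireless Network Scheduling, Longest Queue First, Stability Region, Fluid Model, Undecidability

## I. Introduction

In the protocol model of a wireless network, the links that transmit in a time slot must form an independent set of an interference graph. Choosing a maximum-weight independent set stabilizes the interior of the capacity region $\Lambda$ [2], but is NP-hard. The LQF policy instead builds the schedule greedily, starting from the longest queue. A basic question is which arrival rates it stabilizes.

Dimakis and Walrand showed that LQF loses no throughput under the local pooling condition [3]. For general graphs, Joo, Lin and Shroff obtained a scalar multiple of $\Lambda$ [4], which was refined to a diagonal scaling in [5]. Li, Boyaci and Xia then found the larger, non-convex regions $\Delta_C$ and $\Delta_R$, and left open the determination of the largest achievable region [1]. The closed-form region of [8] lies inside $\Delta_C$. Later work has studied local pooling for classes of graphs [6], [7] and variable packet sizes [9]. We know of no general region larger than those of [1].

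The regions of [1] exclude a rate vector whenever some set of longest queues could grow at a common rate. They ignore the other queues, which may catch up and end the growth. This paper takes those queues into account. Its contributions are as follows.

1. LQF is stable in explicit regions $\Phi_C\supseteq\Delta_C$ and $\Phi_R\supseteq\Delta_R$ (Theorem 4). On a family of graphs with $2N+2$ nodes, they support uniform rates up to the capacity $1/2$, whereas even the closure of $\Delta_R$ contains no uniform rate above $3/(2N)$ (Theorem 5).
2. A region $\Delta_*\supseteq\Phi_C$, given by a sequence of finite tests, is exact for LQF with bounded comparison errors (Theorem 6).
3. Let $\Delta_{\max}$ be the largest region for which the stability theorem of [1] about $\Delta_C$ is true. For one fixed graph, every region between $\Delta_*$ and $\Delta_{\max}$ is undecidable and is not semialgebraic (Theorem 7). Hence, no finite system of linear or polynomial conditions can give the exact region.

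We now outline the ideas and their origins. The first result uses a Lyapunov function that also charges the distance of each queue from the longest one. It relies on the queue separation principle of [3] and the rank condition of [1]. We prove separation by passing to a stationary limit, in the spirit of the induced chains of [11]. The second result combines the fluid method [10] with a standard rounding argument.

The third result reduces from Hooper's mortality problem for Turing machines [12], with tapes coded by real numbers as in [13], [18]. Undecidability of stability is known for constrained random walks [14], multiclass priority networks [15], the Skorokhod problem [16], and Hawkes processes [17]. In our setting there is no routing and the policy is fixed. The computation has to be carried by interference alone, and the input by the arrival rates.

Section II fixes the model. Sections III and IV treat the $\Phi$ regions and $\Delta_*$. Section V proves undecidability, and Section VI concludes.

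## II. Preliminaries

Let $G=(V,E)$ be the interference graph. We identify an independent set with its 0-1 vector. For $S\subseteq V$, let $M_S$ be the set (or matrix) of maximal independent sets of the subgraph induced by $S$. We write $Co$ for the convex hull, $[\lambda]_S$ for the restriction to $S$, $e$ for the all-ones vector, and $\|\cdot\|$ for the maximum norm. Rate vectors lie in $[0,1]^V$.

The queues evolve by
$$Q(n+1)=(Q(n)-m(n))^+ +A(n),$$
where $m(n)\in M_V$ is the schedule and the $A(n)$ are i.i.d. non-negative vectors with mean $\lambda$. As in [1], *constant arrivals*, $A(n)=\lambda$, are allowed.

**Definition 1.** A schedule $m\in M_V$ is *$\kappa$-greedy at $q$* if every $v\notin m$ has a neighbor $u\in m$ with $q_u\ge q_v-\kappa$. A *$\kappa$-LQF rule* selects a $\kappa$-greedy schedule in each slot, possibly at random and depending on the past.

The 0-greedy schedules, which we call *greedy*, are exactly the outputs of LQF under the possible ways of breaking ties.

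**Remark.** If $m$ is greedy at $q$ and $S$ is the set of longest queues, then $[m]_S\in M_S$. That is, every node of $S\setminus m$ has a neighbor in $S\cap m$.

The network is *stable* if there are a bounded set $F$ and a constant $C$ such that, from every initial state $q$, the first time $n\ge1$ with $Q(n)\in F$ has mean at most $C(1+\|q\|)$. For an irreducible chain on integer states, this implies positive recurrence. Let $\Delta_{\max}$ be the set of $\lambda$ for which LQF is stable under all mutually independent i.i.d. arrivals with mean $\lambda$ and all tie-breaking rules.

We recall the regions of [1]. For non-empty $S$, let
$$\Gamma_S=\{\lambda \mid [\lambda]_S=\nu+de \text{ for some } \nu\in Co(M_S),\ d\ge0\}.$$
The set $S$ has *high rank* if the matrix $(M_S,e)$ has rank $|S|$. The region $\Delta_C$ is the complement of the union of all $\Gamma_S$. The region $\Delta_R$ is the complement of the union over high-rank $S$. It is shown in [1] that $\Delta_C\subseteq\Delta_{\max}$. It is also shown there that $\Delta_R$ is stable when the arrivals have finite non-zero variances and obey a large-deviation bound.

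## III. Stability Region $\Phi$ under LQF

### A. Motivating Example

Let $N\ge4$ be an integer not divisible by 3. The graph $G_N$ has nodes $\mathbb Z_{2N}\cup\{y_0,y_1\}$. Nodes $i,j\in\mathbb Z_{2N}$ interfere if $i-j$ is odd and different from $\pm1$. Node $y_0$ interferes with $y_1$ and all odd nodes, and $y_1$ with all even nodes. The graph is bipartite, so $\theta e\in\Lambda$ exactly when $\theta\le1/2$.

**Lemma 1.** *In $G_N$, $\theta e\notin\overline{\Delta_R}$ for $\theta>3/(2N)$.*

*Proof.* Let $S=\mathbb Z_{2N}$. The triples $\{i-1,i,i+1\}$ belong to $M_S$. They form a circulant matrix $C$ with eigenvalues $1+2\cos(\pi j/N)$, which are non-zero because $3\nmid N$. Thus $S$ has high rank.

If $\lambda$ is near $\theta e$, then $[\lambda]_S=C\alpha$ with $\alpha$ near $\theta e/3$, so $s=(e'\alpha-1)/(2N)>0$. The vector $\alpha-se$ is near $e/(2N)$ and sums to 1, so it is a probability vector. Since $[\lambda]_S=C(\alpha-se)+3se$, we get $\lambda\in\Gamma_S$. ∎

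The triples never serve $y_0$ or $y_1$. These two queues therefore overtake the others, after which they force efficient schedules. The next definitions capture this effect.

### B. Balanced Pairs and $\Phi$ Regions

**Definition 2.** Given $\lambda$ and a non-empty set $S$, a *balanced pair for $S$* is a pair $(d,\mu)$, with $d\in\mathbb R$, such that
$$\mu\in Co\{m\in M_V \mid [m]_S\in M_S\},\qquad [\lambda-\mu]_S=de.$$

**Definition 3.** The region $\Phi_C$ consists of those $\lambda$ for which no convex combination $(d,\mu)$ of balanced pairs satisfies
$$d\ge0\quad\text{and}\quad\lambda-\mu\le de. \tag{1}$$
The combination may involve different sets $S$. The region $\Phi_R$ is defined in the same way, using only high-rank sets.

For a given $\lambda$, the balanced pairs for each $S$ form a polytope. Membership in either region is therefore decided by one linear program.

**Lemma 2.** *$\Delta_C\subseteq\Phi_C\subseteq\Phi_R$ and $\Delta_R\subseteq\Phi_R$.*

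*Proof.* A balanced pair for $S$ with $d\ge0$ shows that $\lambda\in\Gamma_S$. So for $\lambda\in\Delta_C$ or $\lambda\in\Delta_R$, all the relevant pairs have $d<0$. The middle inclusion is immediate. ∎

**Lemma 3.** *If $\lambda\in\Phi_C$, there are $w\in\mathbb R_+^V$ and $\epsilon>0$ such that every balanced pair satisfies*
$$d+w'(de-\lambda+\mu)\le-2\epsilon. \tag{2}$$
*If $\lambda\in\Phi_R$, the same holds for the balanced pairs of high-rank sets.*

*Proof.* The convex hull of the vectors $(d,\,de-\lambda+\mu)$ is compact and misses the non-negative orthant. Hence some linear form with non-negative coefficients is strictly negative on it. By compactness, we may increase the first coefficient slightly, and then normalize it to 1. ∎

### C. Performance Guarantee of LQF in $\Phi$ Regions

**Theorem 4.** *The network is stable under every $\kappa$-LQF rule, for every $\kappa\ge0$, in each of the following cases.*

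1. *$\lambda\in\Phi_C$.*
2. *$\lambda\in\Phi_R$, and $g'A(0)$ is non-constant for every vector $g\ne0$.*

The condition in case 2 holds for mutually independent, non-constant arrivals. No moment beyond the first is needed.

*Proof.* Take $w$ and $\epsilon$ from Lemma 3, and let
$$W(q)=\|q\|+w'(\|q\|e-q).$$
We claim that there is an $n$ such that, under every $\kappa$-LQF rule,
$$\mathbb E\,W(Q(n))\le W(q)-\epsilon n\quad\text{whenever } Q(0)=q,\ \|q\|\ge2n. \tag{3}$$
Since $\|q\|\le W(q)\le(1+w'e)\|q\|$, stability then follows from Foster's criterion, applied at multiples of $n$.

Suppose instead that, for each $n$, some initial state and rule violate (3). Put
$$Z(j)=\|Q(j)\|e-Q(j),\qquad \delta(j)=\|Q(j+1)\|-\|Q(j)\|,$$
so that $-1\le\delta(j)\le e'A(j)$. Let $J$ be uniform on $\{0,\dots,n-1\}$ and independent of everything else. Regard $Z$ as taking values in the compact space $[0,\infty]^V$. The processes $(Z,m,A,\delta)(J+j)$, $j\ge0$, are then tight as $n\to\infty$.

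Take a weak limit along a subsequence. It is stationary, and its arrivals are i.i.d. with the given law and independent of $Z(0)$.

Before the limit, $\|Q(J+j)\|\ge n-j$. So a queue at bounded distance from the longest has length at least 1 when $n$ is large. In the limit, therefore,
$$Z_v(j+1)=Z_v(j)+\delta(j)-A_v(j)+m_v(j)\quad\text{whenever } Z_v(j)<\infty. \tag{4}$$
The set $S=\{v\mid Z_v(j)<\infty\}$ is non-empty, since $\min_v Z_v=0$. By (4) it can only grow with $j$, so by stationarity it does not depend on $j$. The $\kappa$-greedy condition is closed in the variables $(Z,m)$, and it gives $[m(j)]_S\in M_S$.

Condition on a value of $S$ that has positive probability. This preserves stationarity and the law of the arrivals. Let $d_S$ and $\mu_S$ be the conditional means of $\delta(0)$ and $m(0)$. An integrable difference of two identically distributed real variables has mean zero, as is seen by truncation. Thus (4) gives $[\lambda-\mu_S]_S=d_Se$, and $(d_S,\mu_S)$ is a balanced pair for $S$.

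In case 2, $S$ must have high rank. Otherwise, there is a $g\ne0$, supported on $S$, that is orthogonal to $e$ and to all of $M_S$. Then (4) gives
$$\sum_{v\in S}g_v\,(Z_v(0)-Z_v(j))=\sum_{i<j}g'A(i).$$
The left side is tight in $j$ by stationarity. The right side is a sum of $j$ i.i.d. non-constant variables, which is not tight.

Finally, before the limit we have $Q(j+1)-Q(j)\ge A(j)-m(j)$. Hence
$$\tfrac1n\,\mathbb E[W(Q(n))-W(q)]\le\mathbb E\big[(1+w'e)\delta(J)-w'(A(J)-m(J))\big].$$
By uniform integrability, the right side tends to an average of the quantities $d_S+w'(d_Se-\lambda+\mu_S)$. By (2), this average is at most $-2\epsilon$, which contradicts the violation of (3). ∎

### D. Size of $\Phi$ Regions

**Theorem 5.** *In $G_N$, $\theta e\in\Phi_C$ for every $\theta<1/2$. In the direction $e$, the region $\Phi_C$ thus exceeds $\overline{\Delta_R}$ by a factor of at least $N/3$.*

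*Proof.* Let $(d,\mu)$ be balanced for $S$, and let $\nu=\theta-d$ be the common service rate on $S$. We show that
$$\mu(y_0)+\mu(y_1)\le2\nu,\quad\text{with equality only if }\nu=1/2. \tag{5}$$
If $S$ lies in one side of the bipartition, then $\nu=1$ and the inequality is strict. Suppose $S$ meets both sides. A maximal schedule containing $y_i$ is the whole side of $y_i$, so $\mu(y_i)\le\nu$ for $i=0,1$. If both are equalities, every schedule in the mixture that meets $S$ contains $y_0$ or $y_1$. All of them meet $S$, so $2\nu=1$. This proves (5).

A convex combination that satisfies (1) has $\mu(y_0)+\mu(y_1)\ge2(\theta-d)$. Each of its terms must then attain equality in (5). Hence $d=\theta-1/2<0$, contrary to (1). The last assertion follows from Lemma 1. ∎

## IV. Stability Region $\Delta_*$ under LQF

In this section, we identify the largest region that survives bounded errors in comparing queues.

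**Definition 4.** A *fluid solution* consists of a path $q(t)$ and non-decreasing functions $T_m(t)$, $m\in M_V$, with the following properties.

- $T_m(0)=0$ and $\sum_mT_m(t)=t$.
- $q_v$ is the reflection at zero of $q_v(0)+\lambda_vt-\sum_m m_vT_m(t)$.
- $T_m$ is constant on every interval on which $m$ is not greedy at $q$.

The region $\Delta_*$ consists of those $\lambda$ for which no fluid solution has $\inf_{t\ge0}\|q(t)\|>0$.

Fluid solutions are Lipschitz. They are preserved by time shifts, by the scaling $q(st)/s$, and by locally uniform limits. We write $\mu=\sum_m m\dot T_m$, and say that $m$ is *in use* when $\dot T_m>0$. Almost everywhere, the schedules in use are greedy and $\dot q_v\ge\lambda_v-\mu_v$, with equality where $q_v>0$.

**Theorem 6.** *Let $\kappa_0=4|M_V|+6$. The following statements are equivalent.*

1. *$\lambda\in\Delta_*$.*
2. *The network is stable for all i.i.d. arrivals with mean $\lambda$, all $\kappa\ge0$ and all $\kappa$-LQF rules.*
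3. *For some integer $j\ge\kappa_0$, every $\kappa_0$-LQF trajectory with constant arrivals and $\|Q(0)\|\le j$ has $\|Q(n)\|<j/2$ for some $n\le j^2$.*

The proof is in the Appendix. Together with Theorem 4, it gives
$$\Delta_C\subseteq\Phi_C\subseteq\Delta_*\subseteq\Delta_{\max}.$$

**Remark.** For fixed $j$, statement 3 involves finitely many schedule sequences and piecewise linear conditions on $(\lambda,Q(0))$. The rates that fail it form a computable finite union of rational polyhedra. So membership in $\Delta_*$ always has a finite certificate. The next section shows that, in general, no finite number of these tests exhausts $\Delta_*$.

## V. Turing Machines and LQF Scheduling

**Theorem 7.** *There is an interference graph $G^*$ such that, for every set $\mathcal X$ with $\Delta_*\subseteq\mathcal X\subseteq\Delta_{\max}$:*

1. *no algorithm decides whether a given rational vector $\lambda\in\Lambda^o$ belongs to $\mathcal X$;*
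2. *$\mathcal X$ is not semialgebraic, that is, not a finite Boolean combination of real polynomial inequalities.*

A Turing machine is *immortal* if it runs forever from some state and some two-way infinite tape. Otherwise, it is *mortal*. Hooper proved that mortality is undecidable [12].

We may assume that there are two tape symbols. Indeed, code the symbols by blocks of a fixed length, let every block code some symbol, and keep the position within the block in the state. From any configuration, the simulating machine halts or begins a simulated step within bounded time. Mortality is therefore preserved.

We pass from Turing machines to one affine automaton with two parameters, then to a linear system of counters, and finally to $G^*$.

### A. A Universal Affine Automaton

Consider a machine $\mathcal T$ with symbols $1,2$ and states numbered by positive integers. Code the instruction "in state $s$ reading $a$, write $a'$, move in direction $o$ and enter state $s'$" by the word
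$$[a,a',o]\ \mathtt p^{s}\,\mathtt q^{s'}\,\#.$$
Each bracket is a single letter, so there are 11 letters, which we number $1,\dots,11$. The *table* $\mathsf w$ of $\mathcal T$ is the concatenation of these words.

The automaton has a state $\zeta=(u,v,\chi,\xi,\varepsilon)$ and parameters $\rho=(\rho_1,\rho_2)\in[0,1]^2$. At all times, it requires $\zeta\in[0,1]^5$ and $\varepsilon\ge\rho_2$. It uses the following operations.

- *Writing* the letter $c$ maps $\chi$ to $(\chi+c)/12$ and $\varepsilon$ to $\varepsilon/2$. Starting from $\chi=0$, distinct words give distinct rational values. Let $\operatorname{val}(\mathsf w)$ be the value of $\mathsf w$.
- *Pushing* a digit $a\in\{0,1,2\}$ on $u$ maps $u$ to $(u+2a)/5$, and *popping* $a$ is the inverse map. The same applies to $v$. The range $[0,1]$ forces a pop that matches an earlier push to return the same digit.

The automaton repeats the following non-deterministic *pass*.

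1. Set $\chi=0$ and $\varepsilon=1$. Write any letters.
2. Write a letter $[a,a',o]$, and pop $a$ or $0$ from $v$. If $o$ is "right", push $a'$ on $u$. If $o$ is "left", push $a'$ on $v$, pop any digit from $u$, and push that digit on $v$.
3. Write $\mathtt p$ any number of times, doubling $\xi$ each time. Require $\xi=1$.
4. Write $\mathtt q$ any number of times, halving $\xi$ each time.
5. Write $\#$ and then any letters. Require $\chi=\rho_1$.

Formally, this is a finite digraph that does not depend on $\mathcal T$. Each arc carries a rational affine map. Each vertex carries constraints $\ell(\zeta)\ge\varrho$, where $\ell$ is a rational affine function and $\varrho\in\{0,\pm\rho_1,\rho_2\}$. By subdividing arcs, we ensure that there are no loops, parallel arcs or 2-cycles. An *orbit* is an infinite walk, started at any vertex and any state, along which all the constraints hold.

**Lemma 8.** *Let $\rho_2>0$. If $\rho_1$ is irrational, there is no orbit. If $\rho_1=\operatorname{val}(\mathsf w)$ and $\rho_2\le2^{-|\mathsf w|}$, there is no orbit when $\mathcal T$ is mortal, and there is a rational orbit when $\mathcal T$ is immortal.*

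*Proof.* Every cycle that avoids the reset in step 1 writes a letter. Since $\rho_2\le\varepsilon\le1$, an orbit contains infinitely many complete passes. Each of them writes a word of value $\rho_1$, which proves the first claim.

If $\rho_1=\operatorname{val}(\mathsf w)$, that word is $\mathsf w$. Its part from the bracket to the following $\#$ is then an instruction of $\mathcal T$. A pass ends with $\xi=2^{-s'}$, so the next instruction starts in state $s'$.

The stacks $u$ and $v$ represent the two halves of the tape. When a cell is scanned for the first time, declare its initial symbol to be the $a$ of that pass. At a later scan, the digit popped is the non-zero symbol last written there, so it equals $a$. We obtain an infinite computation of $\mathcal T$.

Conversely, an infinite computation can be followed from $u=v=0$ and $\xi=2^{-s}$, where $s$ is its first state, by popping $0$ at each first scan. ∎

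### B. Counter Systems

**Definition 5.** A *counter system* with modes $1,\dots,k$ is a triple $(B,D,b)$. Here $B$ is a $k\times k$ integer matrix with zero diagonal and entries at least $-1$, $D$ is an integer matrix with $k$ columns, and $b$ is a real vector. Every row of $B$ is also a row of $D$, with corresponding entry $0$ in $b$.

- A *continuous run* is a non-decreasing function $U:[0,\infty)\to\mathbb R^k$ with $U(0)=0$, $e'U(t)=t$ and $DU(t)\ge tb$, such that almost everywhere $\dot U_\sigma>0$ implies $(BU)_\sigma=0$.
- A *discrete run* is a sequence of modes $\sigma_0,\sigma_1,\dots$ together with a vector $\delta^0$. If $U(n)$ counts the first $n$ modes, we require that $\delta^n=\delta^0+BU(n)\ge0$, that $\delta^n_{\sigma_n}=0$, and that $DU(n)-nb$ be bounded below.

**Lemma 9.** *There is a counter system $(B,D,b(\rho))$, with $B,D$ fixed and $b$ a rational linear function of $\rho$, with two properties. A continuous run yields an orbit of the automaton. A rational orbit yields a discrete run.*

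*Proof.* Represent $\zeta$ by the positive multiples $x\in\mathbb R^6_+$ of $(\zeta/5,\,1-e'\zeta/5)$. Call $|x|=e'x$ the *mass*. The map on an arc $pp'$ becomes a rational matrix with column sums 1. After multiplying by a common integer $\beta\ge2$, it becomes an integer matrix $F_{pp'}$ with column sums $\beta$. Each constraint becomes $\gamma'x\ge\varrho|x|$ with $\gamma$ rational.

Give each vertex $p$ a *bank* $x^p\in\mathbb R^6$. There is a mode $(p,p',i)$ for each arc $pp'$ and each coordinate $i$. One unit of this mode subtracts 1 from $x^p_i$ and adds column $i$ of $F_{pp'}$ to $x^{p'}$. Starting from empty banks, the contents are linear functions of $U$, and the total mass is $(\beta-1)t$.

The row of $B$ for the mode $(p,p',i)$ is the form $\sum_{f\ne p,p'}|x^f|$. Its entries are at least $-1$, and its diagonal entry is 0. The system $DU\ge tb$ consists of $BU\ge0$, the inequalities $x^p\ge0$, and, for each constraint at each vertex $p$, an integer multiple of
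$$\gamma'x^p+\sum_{f\ne p}|x^f|\ \ge\ \varrho(\beta-1)t. \tag{6}$$

*Continuous runs.* A mode can be used only when all banks except the two ends of its arc are empty. So at most two banks are non-empty at any time. While two are non-empty, only the modes of the arc between them are used, and its source is emptied in finite time. Hence, at some time, a single bank $p$ is non-empty. Let $x$ be its content.

Until $p$ is emptied, only arcs incident to $p$ are used. A bank with an arc into $p$ cannot be filled, because there are no 2-cycles. It stays empty, so its modes are not used. Thus only arcs out of $p$ are used, and only one of them, say $pp'$, since three banks cannot be non-empty together.

After time $|x|$, bank $p$ is empty and bank $p'$ contains $F_{pp'}x$. We can now repeat the argument. Whenever a single bank is non-empty, (6) gives the constraints of its vertex. This produces an orbit.

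*Discrete runs.* Scale a rational orbit to integer vectors $x_0,x_1,\dots$ at vertices $p_0,p_1,\dots$, with $x_{j+1}=F_{p_jp_{j+1}}x_j$. Begin with $x_0$ in bank $p_0$. In stage $j$, use the mode $(p_j,p_{j+1},i)$ exactly $x_j(i)$ times. Order these steps by giving the $l$-th use of coordinate $i$ the key $l/x_j(i)$.

The masses remain non-negative, and only $p_j$ and $p_{j+1}$ are non-empty. This gives the conditions on $\delta^n$. After any step, these two banks are within a fixed distance of $(1-\vartheta)x_j$ and $\vartheta x_{j+1}$, where $\vartheta$ is the key of the step. At those exact values, all banks are non-negative, and the left side of (6) is at least $\varrho$ times the total mass, because $\varrho\le1$. The actual total mass is $|x_0|+(\beta-1)n$. Hence $DU(n)-nb$ is bounded below. ∎

### C. The Graph $G^*$

Fix the system of Lemma 9. Let $K\ge1$ be an integer that bounds the absolute values of the entries of $D$ and of $b(\rho)$, for all $\rho\in[0,1]^2$. Introduce a *guard* $g_\sigma$ for each mode and a *monitor* $z_i$ for each row of $D$.

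Let $\Theta$ be an auxiliary bipartite graph formed by $k$ internally disjoint paths $\mathcal P_1,\dots,\mathcal P_k$ of odd length between two vertices $a_0$ and $x_0$. Number the edges of each path from $a_0$. On $\mathcal P_\sigma$, label some odd-numbered edges as follows:

- $B_{\tau\sigma}+1$ edges get the label $g_\tau$, for each $\tau\ne\sigma$;
- $D_{i\sigma}+K$ edges get the label $z_i$, for each $i$.

Take the paths long enough that the labelled edges are pairwise disjoint and no edge joins two of them. Let $\mathcal M_\sigma$ be the perfect matching consisting of the odd edges of $\mathcal P_\sigma$ and the even edges of the other paths.

The nodes of $G^*$ are:

- $h$ *anchors*, namely the vertices of $\Theta$ on the side of $a_0$, and one further node $a^*$;
- $h-1$ *relays*, namely the other vertices of $\Theta$;
- the guards and the monitors, which together with the relays are called *clients*;
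- two *sentinels* $y_1,y_2$;
- two sets $L=\{l_1,\dots,l_N\}$ and $R=\{r_1,\dots,r_N\}$.

A *pair* is a set $\{l_i,r_i\}$. A *cell* is either an edge of $\Theta$ together with its label, if it has one, or a set $\{a^*,g_\sigma\}$. Two distinct nodes interfere, except in the following cases:

- they lie in a common pair or a common cell;
- both lie in $L$, or both lie in $R$;
- one lies in $L$ and the other is a client or a sentinel;
- one lies in $R$ and the other is an anchor.

On $L\cup R$, this is the almost complete bipartite graph that also appears in [1].

**Lemma 10.** *The maximal schedules of $G^*$ are the pairs, the cells, and certain schedules that contain all of $L$ or all of $R$. The only one containing $y_i$ is $L\cup\{y_i\}$. The number $n_0$ of maximal schedules other than pairs does not depend on $N$.*

*Proof.* A schedule that meets both $L$ and $R$ is a pair. A maximal schedule that meets only one of them contains it entirely.

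A maximal schedule that misses both contains an anchor and a client, since otherwise $L$ or $R$ could be added. It has at most one anchor, one relay, and one guard or monitor. By the spacing of the labelled edges, it lies in a cell, and no cell can be extended. The remaining claims follow from the definition. ∎

Let $P=N+h$ and $d=h/P$. Define $\lambda(\rho)$ by giving

- each sentinel the rate $d$;
- monitor $z_i$ the rate $(h+K+b_i(\rho))/P$;
- every other node the rate $(h+1)/P$.

All rates are at most $\bar\lambda=(h+2K)/P$. Put $c=1/(2n_0+2)$, and fix $N$ so large that
$$(N-3)/P\ge3/4,\qquad \bar\lambda\le c/2.$$
The $n_0$ schedules other than pairs cover all nodes, and $\bar\lambda<1/n_0$. Hence $\lambda(\rho)\in\Lambda^o$.

### D. Behavior of LQF on $G^*$

**Lemma 11.** *Suppose there is a discrete run. Under constant arrivals $\lambda(\rho)$, some initial state and some deterministic tie-breaking rule, depending only on the queue vector, give $\|Q(n)\|\to\infty$ under LQF.*

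*Proof.* Divide time into rounds of $P$ slots. In round $n$, serve the $N$ pairs, the $h-1$ cells of $\mathcal M_{\sigma_n}$, and the cell $\{a^*,g_{\sigma_n}\}$.

Define a reference height $\ell$ that gains $(h+1)/P$ in each slot and loses 1 at the end of each round. Start $g_\tau$ at $\ell-\delta^0_\tau$, the monitors at $\ell-C$, and all other nodes at $\ell$. In each round, every node receives at least $h$ arrivals and at most $h$ services. So no queue falls below 1 if the initial height is large.

Anchors, relays and the nodes of $L\cup R$ are served once per round. They stay at height $\ell$ until they are served. Guard $g_\tau$ is served $B_{\tau\sigma_n}+1$ times in round $n$, so it begins that round at $\ell-\delta^n_\tau\le\ell$. Monitor $z_i$ begins the round at $\ell-C-(DU(n)-nb)_i$, so it stays below $\ell$ if $C$ is large. The sentinels are never served and never exceed $\ell$.

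Thus no queue exceeds $\ell$. Each of our schedules contains two nodes at height $\ell$: the two nodes of a pair, an anchor and a relay, or $a^*$ and $g_{\sigma_n}$. In the last case, we use $\delta^n_{\sigma_n}=0$ and the absence of the label $g_{\sigma_n}$ from $\mathcal M_{\sigma_n}$. Every node outside the schedule interferes with one of these two. Hence the schedule is greedy.

The sentinel queues grow by $d$ in each slot. In particular, no state repeats, and the choices made define a tie-breaking rule on states. ∎

The converse must account for all fluid solutions. We first show that the sentinels force every solution that stays away from zero to grow at rate exactly $d$.

**Lemma 12.** *If $\lambda(\rho)\notin\Delta_*$, there is a fluid solution with $\|q(t)\|=dt$ for all $t\ge0$. For almost every $t$, this solution uses only pairs and cells, serves each anchor at rate $1/P$, and has a longest client in every cell in use.*

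*Proof.* Consider any fluid solution. Let $H=\|q\|$, and let $S$ be the set of longest queues. At almost every time with $H>0$, we have $\mu_v=\lambda_v-\dot H$ for $v\in S$, and the remark after Definition 1 applies to every schedule in use.

Let $p_L$, $p_R$ and $p_Y$ be the total rates of use of the schedules containing $L$, containing $R$, and containing a sentinel. Then $p_Y\le p_L$. Define the gap
$$\phi=H-\tfrac12\big(q(y_1)+q(y_2)\big)\ge0,$$
which satisfies $\dot\phi\le\dot H-d+p_Y/2$.

*Case 1: $S$ meets both $L$ and $R$.* Let $\theta=(h+1)/P-\dot H$, and take $r_j\in S$. Pair $j$ is used at rate at most $\theta$. A pair $i\ne j$ can be used only if $l_i\in S$, and then at rate $\theta-p_L$. Also $\theta\ge p_L$, since $S$ meets $L$. By symmetry, the pairs have total rate at most $N\theta-(N-1)p$, where $p=\max(p_L,p_R)$.

The only node of a cell that interferes with $L$ is its anchor, and the only ones that interfere with $R$ are its clients. So each cell in use has its anchor and one of its clients in $S$. The cells of each anchor therefore have total rate at most $\theta$. Summing over all schedules gives
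$$1\le P\theta-(N-3)p. \tag{7}$$
It follows that $\dot H\le d-\frac34p$ and $\dot\phi\le-p_Y/4$.

*Case 2: $S$ misses $L$ or $R$.* Suppose, for example, that $S$ misses $R$. Then pair $i$ can be used only if $S\cap L=\{l_i\}$. So at most $n_0+1$ schedules are in use. Each of them meets $S$, and so has rate at most $\bar\lambda-\dot H$. Hence
$$\dot H\le\bar\lambda-2c\le-3c/2. \tag{8}$$
There are three subcases.

- (a) $S$ meets $L$. Then $p_Y\le\bar\lambda-\dot H$, so $\dot\phi\le(\dot H+\bar\lambda)/2\le-c/2$.
- (b) $S$ misses $L$ and contains at most one sentinel. A sentinel can now be served only if it lies in $S$. So $p_Y\le d-\dot H$, and again $\dot\phi\le-c/2$.
- (c) $S$ misses $L$ and contains both sentinels. Then $\phi=0$, and $\dot\phi=0$ almost everywhere.

Thus $\phi$ is non-increasing while $H>0$.

Subcase (c) persists until $H=0$. Indeed, $\phi$ remains zero. Moreover, while (c) holds, each $l\in L$ is served at rate at least $\mu(y_1)+\mu(y_2)=2(d-\dot H)$. So $\dot q_l\le\bar\lambda+2\dot H\le\dot H$ whenever $q_l>0$, and $l$ cannot rejoin $S$. By (8), $H$ then reaches zero.

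Now take a solution with $\inf H>0$. Subcase (c) never occurs, so $\dot\phi\le-(c/2)p_Y$ almost everywhere. The sentinels thus receive a finite total amount of service, and $H(t)\ge dt-O(1)$. Both cases also give $\dot H\le d$. Hence $H(t)/t\to d$. A subsequential limit of $q(st)/s$, as $s\to\infty$, is a fluid solution with $H(t)=dt$.

Apply the case analysis to this limit. By (8), Case 1 holds almost everywhere, with $\theta=1/P$. Then (7) forces $p=0$ and equality in the bound for every anchor. ∎

**Lemma 13.** *If $\lambda(\rho)\notin\Delta_*$, there is a continuous run.*

*Proof.* Take the solution of Lemma 12, and measure time by $s=t/P$. By time $s$, the longest queue has length $hs$, and each anchor has received service $s$.

A relay has received $(h+1)s$ arrivals, so it must have received service at least $s$. The $h-1$ relays together receive the same total as the $h-1$ anchors of $\Theta$. Hence each relay receives exactly $s$.

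The cumulative uses of the edges at any vertex of $\Theta$ therefore sum to $s$. All odd edges of $\mathcal P_\sigma$ consequently have the same cumulative use $U_\sigma(s)$. Summing at $a_0$ gives $e'U(s)=s$.

Monitor $z_i$ has received $(h+K+b_i)s$ arrivals and service $(DU)_i+Ks$. Its queue is at most $hs$. Therefore $DU\ge sb$, and in particular $BU\ge0$.

Let $O_\sigma(s)$ be the cumulative use of $\{a^*,g_\sigma\}$, so that $\sum_\sigma O_\sigma=s$. A guard is served only in cells, at a rate below its arrival rate, so it is never reflected. Its cumulative service is $O_\sigma+(BU)_\sigma+s-U_\sigma$. Hence
$$hs-q(g_\sigma)=O_\sigma-U_\sigma+(BU)_\sigma. \tag{9}$$

Almost everywhere that $\dot O_\sigma>0$, the guard $g_\sigma$ is a longest queue, because it is the only client of its cell. At such times, (9) gives $O_\sigma-U_\sigma=-(BU)_\sigma\le0$. Thus $O_\sigma-U_\sigma$ starts at zero and cannot increase while it is positive. It follows that $O_\sigma\le U_\sigma$ for all $\sigma$.

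Both families sum to $s$, so $O=U$. Now (9) shows that $\dot U_\sigma>0$ implies $(BU)_\sigma=0$ almost everywhere. ∎

*Proof of Theorem 7.* By Lemmas 9 and 13, $\lambda(\rho)\in\Delta_*$ if the automaton has no orbit. By Lemmas 9 and 11, $\lambda(\rho)\notin\Delta_{\max}$ if it has a rational orbit.

Given $\mathcal T$, take $\rho=(\operatorname{val}(\mathsf w),2^{-|\mathsf w|})$. The vector $\lambda(\rho)$ is rational and computable from $\mathcal T$. By Lemma 8, it belongs to $\mathcal X$ exactly when $\mathcal T$ is mortal. Hooper's theorem gives statement 1.

For statement 2, take any $j$ immortal machines with distinct tables. Fix $\rho_2>0$ small enough for all of them. On the segment $\rho_1\mapsto\lambda(\rho_1,\rho_2)$, the set $\mathcal X$ omits the $j$ corresponding points, and it contains every point with irrational $\rho_1$. Its intersection with the segment thus has at least $j-1$ components. Since $j$ is arbitrary, $\mathcal X$ is not semialgebraic: the degrees of the defining polynomials would bound the number of components on every segment. ∎

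**Remark.** The tie-breaking rule in Lemma 11 can be traded for a small perturbation of the arrivals. Adding $(d/2)m(n)$ to $Q(n)$ makes $m(n)$ the only greedy schedule. The divergence therefore occurs under every tie-breaking rule, for deterministic arrivals whose cumulative amounts stay within one packet of $n\lambda(\rho)$.

## VI. Conclusion

By accounting for the queues that are not the longest, we have enlarged the regions $\Delta_C$ and $\Delta_R$ of [1], in some cases by an unbounded factor, and under weaker assumptions on the arrivals. The region $\Delta_*$ is exact when bounded comparison errors are allowed. For LQF itself, the largest guaranteed region can be undecidable and non-semialgebraic on a fixed graph. Every bound given by finitely many linear programs, including $\Phi_C$, must therefore miss some stable rates on that graph.

Two questions remain open. First, we have not determined whether $\Delta_*=\Delta_{\max}$; Theorem 7 holds in either case. Second, the divergent trajectories of Section V use constant arrivals and exact ties. They do not settle whether undecidability persists for the closure of the stability region, or for independent arrivals that all have non-zero variances.

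## VII. Appendix

*Proof of Theorem 6.* Suppose $\lambda\in\Delta_*$. There is a $\tau$ such that every fluid solution with $\|q(0)\|\le1$ has $\|q(t)\|<1/4$ for some $t\le\tau$. Otherwise, the Arzelà–Ascoli theorem would give a solution with $\|q\|\ge1/4$ at all times.

Consider $\kappa$-LQF trajectories with $\|Q(0)\|\le j$, where $j\to\infty$. Suppose their cumulative arrivals up to time $\tau j$ differ from the mean by $o(j)$. After scaling space and time by $j$, every limit point is a fluid solution on $[0,\tau]$. This is because reflection is continuous and the error $\kappa/j$ vanishes. For large $j$, the trajectories therefore fall below $j/2$ by time $\tau j$. With constant arrivals, this proves statement 3.

For random arrivals, start from $q$. Stop when the norm falls below $\|q\|/2$, or at time $\lceil\tau\|q\|\rceil$ if that comes first. By the law of large numbers, the probability that the norm has not fallen below $\|q\|/2$ by then tends to zero as $\|q\|\to\infty$, uniformly over the rules. The stopped norm divided by $\|q\|$ is uniformly integrable. Its mean is thus at most $3/4$ outside a bounded set. Repeating such stages, as in [10], reaches that set in expected time $O(\|q\|)$. This proves statement 2.

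Now suppose $\lambda\notin\Delta_*$, and let $j\ge\kappa_0$. Take a solution that is bounded away from zero, start it where its norm is close to the infimum, and rescale. We obtain a solution with $\|q(0)\|=j$ and $\|q(t)\|\ge j-1$ for all $t$.

We round it to schedules $m(0),m(1),\dots$ with two properties:

- $m(n)=m$ only if $T_m(n+1)>T_m(n)$;
- the number of uses of $m$ in the first $n$ slots lies between $\lfloor T_m(n)\rfloor$ and $\lceil T_m(n)\rceil$.

On a finite horizon, these are the constraints of a network flow problem with integer bounds. Each slot supplies one unit to the allowed schedules, and each schedule accumulates its units along a chain. The increments of $T$ give a fractional solution, so an integral solution exists. König's lemma extends it to the infinite horizon.

Run these schedules from $Q(0)=q(0)$ with constant arrivals. The cumulative service to each node differs from its fluid value by at most $|M_V|$. Reflection is 2-Lipschitz in the supremum norm, and discretizing time contributes at most 2. Hence
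$$\|Q(n)-q(n)\|\le2|M_V|+2.$$
The schedule $m(n)$ is greedy at $q(t)$ for some $t\in[n,n+1]$, and $q$ is 1-Lipschitz. So $m(n)$ is $\kappa_0$-greedy at $Q(n)$. Moreover, $\|Q(n)\|\ge j-2|M_V|-3\ge j/2$ for all $n$.

Thus statement 3 fails for every $j$. A rule that follows the $j$-th such trajectory when started from its initial state avoids any given bounded set from some start. So statement 2 fails as well. ∎
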